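\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}\ }
\begin{document}

\begin{center}
\textbf{THE SCALING LIMITS OF STRICTLY STATIONARY,\\
$N$-TUPLEWISE INDEPENDENT SEQUENCES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hd{Abstract.} Fix an integer $N\ge2$ and a law $F$ with mean $0$ and variance $1$. We determine all limits of the normalized partial sum processes of strictly stationary, $N$-tuplewise independent sequences with marginal $F$. They are exactly the $\frac12$-self-similar processes with stationary increments that give each nonnegative polynomial of degree at most $N$ an expectation no larger than Brownian motion does. Each is attained by a sequence that is a causal function of an i.i.d.\ sequence and has a trivial double tail $\sigma$-field. In particular, for every $N$ and $F$, the sums $S_n/n^{1/2}$ can converge, along all positive integers, to a nondegenerate law with bounded support.

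\medskip\noindent\textit{AMS Mathematics Subject Classification.} 60G10, 60F05, 60F17, 60G18.

\section*{1. Introduction and main results}

Let $X=(X_k,\,k\in\Z)$ be a sequence of real random variables. It is \emph{strictly stationary} if its law is invariant under the shift. It is \emph{$N$-tuplewise independent} if any $N$ of its terms with distinct indices are independent. It is \emph{causal} if $X_k=f(\eta_k,\eta_{k-1},\dots)$ a.s.\ for all $k$, for some i.i.d.\ real sequence $(\eta_k)$ and some Borel function $f$. Its \emph{double tail} is the $\sigma$-field $\bigcap_n\sigma(X_k,\,|k|\ge n)$.

Janson [9] showed that the Central Limit Theorem (CLT) can fail for strictly stationary, pairwise independent sequences. Pruss [11] gave a nonstationary $N$-tuplewise independent counterexample for each $N$. Bradley and Pruss [7] gave a strictly stationary one with a uniform marginal, and Weakley [13] modified it to be mixing in the ergodic-theoretic sense. Bradley [6] constructed a two-state, 5-tuplewise independent counterexample that is causal and has a trivial double tail, and left open whether one exists for $N\ge6$. The theorems in [6], [7] and [13] say that all subsequential limit laws are non-normal. They do not identify these laws or assert convergence.

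A second line of work seeks convergence to a non-normal law with a prescribed marginal, without requiring stationarity. After Avanzi et al.\ [1] and Boglioni Beaulieu, Lafaye de Micheaux and Ouimet [5], Rai\v c [12] achieved this for $N\le3$ and every nondegenerate marginal with finite variance. He left $N\ge4$ open.

We settle both questions with one construction, and we determine which limits can occur. Some notation comes first. Write $S_n=S(X,n)=X_1+\dots+X_n$, and for real $s>0$ put
\[
X^{[s]}(t)=s^{-1/2}S(X,\lfloor st\rfloor),\qquad t\ge0.
\]
For processes, $\Rightarrow$ means convergence of finite-dimensional distributions. Let $W$ be a standard Brownian motion and $Z$ an $N(0,1)$ variable. Let $\cA_N$ be the class of processes $Y=(Y(t),\,t\ge0)$ with $Y(0)=0$ and with stationary increments such that
\[
E\,p(Y(t_1),\dots,Y(t_m))\le E\,p(W(t_1),\dots,W(t_m)) \tag{1.1}
\]
for all $m$, all $t_1,\dots,t_m\ge0$, and all \emph{nonnegative} polynomials $p$ on $\R^m$ of degree at most $N$. Let $\cS_N$ consist of those $Y\in\cA_N$ for which $Y(c\,\cdot)$ and $c^{1/2}Y$ have the same law for every $c>0$.

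In the next three statements, $N\ge2$ is any integer and $F$ is any probability measure on $\R$ with mean $0$ and variance $1$.

\hd{Theorem 1.1.} \textsl{For every $Y\in\cS_N$ there is a strictly stationary sequence $X$ with the following properties:}

(A) \textsl{$X_0$ has law $F$.}

(B) \textsl{$X$ is $N$-tuplewise independent.}

(C) \textsl{$X$ is causal.}

(D) \textsl{The double tail of $X$ is trivial.}

(E) \textsl{$X^{[n]}\Rightarrow Y$ as $n\to\infty$ through all positive integers.}

\hd{Theorem 1.2.} (I) \textsl{Let $X$ be strictly stationary and satisfy (A) and (B). Every subsequential limit of $X^{[n]}$ lies in $\cA_N$. If the whole sequence converges, the limit lies in $\cS_N$. If only $S_n/n^{1/2}\Rightarrow\mu$ is assumed, then $\mu$ is the law of $Y(1)$ for some $Y\in\cS_N$.}

(II) \textsl{There is a single strictly stationary $X$ satisfying (A)--(D) such that every member of $\cA_N$ is a subsequential limit of $X^{[n]}$.}

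\hd{Corollary 1.3.} \textsl{There is a strictly stationary $X$ satisfying (A)--(D) such that $S_n/n^{1/2}\Rightarrow\mu$ as $n\to\infty$, where $\mu$ has mean $0$ and variance $1$ and is not normal. One can arrange either of the following:}

(i) \textsl{$\mu$ is supported in $[-15N^{1/2},15N^{1/2}]$;}

(ii) \textsl{$\int|x|\,\mu(dx)>(2/\pi)^{1/2}=E|Z|$.}

\medskip
Several comments are in order.

The set of possible limits does not depend on $F$, and it does not shrink when (C) and (D) are imposed. A nonnegative polynomial has even degree, so the set is the same for $N=2r$ and $N=2r+1$.

Let $r=\lfloor N/2\rfloor$. If $\deg q<2r$ and $\theta>0$, then $\pm q(x)+\theta|x|^{2r}$ is bounded below. Letting $\theta\to0$ in (1.1) shows that the mixed moments of $Y$ of order less than $2r$ are those of $W$. For $N\ge4$, a limit law therefore cannot be supported in $[-a,a]$ with $a<\|Z\|_{2r-2}$. So the order $N^{1/2}$ in Corollary 1.3(i) is optimal.

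When $F$ is uniform on $\{-1,1\}$, Corollary 1.3 answers the question in [6] for every $N$. By Ornstein's theorem the sequence is then Bernoulli (see [6, Remark 1.2]). Properties (C) and (D) cannot be replaced by strong ($\alpha$-)mixing when $N\ge4$, because the CLT then holds (see [6, Section 1]).

Dehling, Denker and Philipp [8] proved a CLT for strongly mixing sequences with $ES_n^2/n$ slowly varying and $\limsup\|S_n\|_2/[(\pi/2)^{1/2}E|S_n|]\le1$. Bradley [6] asked whether strong mixing can be replaced there by 5-tuplewise independence, (C) and (D). Corollary 1.3(ii) shows that it cannot, for any $N$. Indeed $ES_n^2=n$, and hence $E|S_n|/n^{1/2}\to\int|x|\,d\mu$.

\hd{Remark 1.4.} (a) For $N\ge4$, the convergence in (E) also holds in $D[0,1]$. The process $Y$ has a continuous version because $E(Y(t)-Y(s))^4\le3(t-s)^2$. For $r\le s\le t$, 4-tuplewise independence gives
\[
E\big[(X^{[n]}(s)-X^{[n]}(r))^2(X^{[n]}(t)-X^{[n]}(s))^2\big]\le4(t-r)^2.
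\]
This is the tightness criterion of [4, Theorem 13.5].

(b) In [7] the variables $|X_k|$ are independent. That can be retained for every symmetric $F$. Take the $\{-1,1\}$-valued sequence from Corollary 1.3, and multiply it termwise by an independent i.i.d.\ sequence $(R_k)$ distributed as the absolute value under $F$. Properties (A)--(C) persist, and so does the proof of (D) in Step 3.8. Condition on the signs and apply Lindeberg's theorem. This shows that $S_n/n^{1/2}$ converges to the law of $cV+(1-c^2)^{1/2}Z$, where $c=ER_0>0$ and $V$ has law $\mu$ and is independent of $Z$. That law is not normal. A uniform $F$ gives the theorem of [7], now with convergence along all integers.

(c) We describe the one-dimensional limit laws through processes, and we do not give a criterion in terms of $\mu$ alone. Matching the Gaussian moments is not sufficient. Suppose $Y\in\cS_N$ and $Y(1)$ takes values in a finite set. For each $t$, almost surely, $(1+t)^{1/2}a'=a+t^{1/2}a''$, where $a=Y(1)$ and $a',a''$ lie in that set. For small $t$ this forces $a'=a$, then $a''=0$, and then $a=0$. See [10] for other restrictions on marginals of self-similar processes.

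\medskip
Theorem 1.1 is proved in Sections 2 and 3, and the other results in Section 4. We first approximate $Y$ by the partial sums of a bounded sequence, called a driver, whose moments up to order $N$ are those of Gaussian white noise. We then bias long blocks of an $N$-tuplewise independent sequence so that their sums follow the driver. Low-order expectations depend polynomially on the driver, so $N$-tuplewise independence is preserved exactly. This is repeated with better and better drivers. Each repetition leaves a range of scales uncontrolled, and we choose that range at random so that any given scale is unlikely to fall in it.

The randomly shifted nested partitions, and the passage to a limit through successive modifications, follow [7]. The link between limited independence and the classical moment problem is developed by Benjamini, Gurel-Gurevich and Peled [3]. The series in Lemma 2.5 and Step 4.3 are variants of the L\'evy--Ciesielski expansion of Brownian motion. Bayraktar, Das and Kim [2] used such expansions with moment-matched non-Gaussian coefficients to construct ``fake'' Brownian motions.

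\section*{2. Part 1 of proof of Theorem 1.1}

\hd{Step 2.1.} Fix $N$ and $F$. Let $\gamma_b$ be the standard Gaussian measure on $\R^b$. Call a family of random variables \emph{$N$-Gaussian} if its mixed moments of order at most $N$ are those of independent $N(0,1)$ variables. Orthonormal finite linear combinations of an $N$-Gaussian family are again $N$-Gaussian. For a sequence $x$ and a finite set $I\subset\Z$, write $x(I)=\sum_{k\in I}x_k$.

For a process $Y$, put $Y^{[s]}(t)=s^{-1/2}Y(st)$. This operation preserves $\cA_N$. If $Y\in\cA_N$ and the sequence $X$ is orthonormal, then
\[
\|Y(t)-Y(t')\|_2^2\le|t-t'|,\qquad \|X^{[s]}(t)-X^{[s]}(t')\|_2^2\le|t-t'|+1/s. \tag{2.1}
\]
Thus convergence need only be checked at rational times. Also, $\|X^{[s]}(t)-X^{[\lfloor s\rfloor]}(t)\|_2\to0$ as $s\to\infty$.

\hd{Step 2.2.} For two processes define
\[
d(Y,Y')=\sup\frac{\big|E\exp(i\sum_l a_lY(t_l))-E\exp(i\sum_l a_lY'(t_l))\big|}{1+\sum_l|a_l|},
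\]
the supremum being over finite families of $a_l\in\R$ and $t_l\in[0,1]$. For a sequence $X$, put $d_n(X,Y)=d(X^{[n]},Y)$. The following facts are immediate.

(a) $d$ depends only on the laws, satisfies the triangle inequality, and is at most $2$. The distance from a mixture of laws to $Y$ is at most the average of the distances.

(b) If $d(Y_n,Y)\to0$, then $Y_n\Rightarrow Y$ on $[0,1]$. If $Y_n\Rightarrow Y'$, then $d(Y',Y)\le\liminf d(Y_n,Y)$.

(c) For any coupling and any event $G$,
\[
d(Y,Y')\le2P(G^c)+\sup_{t\le1}E\big(|Y(t)-Y'(t)|1_G\big).
\]

\hd{Lemma 2.3.} \textsl{Let $\nu$ be a law on $\R^b$ such that $\int p\,d\nu\le\int p\,d\gamma_b$ for every nonnegative polynomial $p$ of degree at most $N$. Let $0<\theta<1$. There is a compactly supported $N$-Gaussian law $\nu'$ that can be coupled with $\nu$ so that the two vectors agree with probability at least $1-\theta$.}

\hd{Proof.} Let $\nu_0$ be $(1-\theta/2)$ times the restriction of $\nu$ to a ball of $\nu$-measure at least $1-\theta/2$. On polynomials of degree at most $N$, consider the functional
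\[
\Lambda(p)=\int p\,d\gamma_b-\int p\,d\nu_0 .
\]
If $p\ge0$ and $p\ne0$, then $\Lambda(p)\ge(\theta/2)\int p\,d\gamma_b>0$. Hence $\Lambda$ lies in the convex cone generated by the point evaluations. Otherwise, finite-dimensional separation would give a nonzero $p\ge0$ with $\Lambda(p)\le0$.

So $\Lambda$ is integration against a finitely supported nonnegative measure $\nu_1$. Take $\nu'=\nu_0+\nu_1$. It has the required moments, including total mass $1$. Both $\nu$ and $\nu'$ dominate $\nu_0$, whose mass is at least $1-\theta$. \hfill$\square$

\hd{Definition 2.4.} A \emph{driver} is a strictly stationary, $N$-Gaussian sequence $\zeta=(\zeta_k,\,k\in\Z)$ for which there is a constant $A$ such that $|\zeta(I)|\le A|I|^{1/2}$ for every finite interval $I\subset\Z$.

\hd{Lemma 2.5.} \textsl{Let $\eps>0$.}

(i) \textsl{If $Y\in\cA_N$, there is a driver $\zeta$ with $d_n(\zeta,Y)\le\eps$ for infinitely many $n$.}

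(ii) \textsl{If $Y\in\cS_N$, there is a driver $\zeta$ with $d_n(\zeta,Y)\le\eps$ for all large $n$.}

\hd{Proof.} Fix $Y\in\cA_N$, an integer $b\ge2$, and $\theta\in(0,1)$. Apply Lemma 2.3 to the law of $(Y(i)-Y(i-1))_{1\le i\le b}$. This gives a law $\nu'$ supported in some cube $[-B,B]^b$.

Let $\beta_0,\beta_1,\dots$ be independent and uniform on $\{0,\dots,b-1\}$, and put $x_r=\sum_{l<r}\beta_lb^l$. For $r\ge0$, the \emph{blocks of rank $r$} are the intervals $ib^r-x_r+\{1,\dots,b^r\}$, $i\in\Z$. These partitions are nested, and their joint law is shift invariant.

Given the partitions, attach independent vectors $\xi^Q$ with law $\nu'$ to all blocks $Q$ of positive rank. Let $\bar\xi^Q$ be the average of the coordinates of $\xi^Q$. If $k$ lies in the $i$th rank-$r$ sub-block of the rank-$(r+1)$ block $Q$, put
\[
\zeta_k^r=b^{-r/2}(\xi^Q_i-\bar\xi^Q).
\]
Define $\zeta_k=\sum_{r\ge0}\zeta^r_k$. This sequence is strictly stationary.

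The sequence $\zeta^r$ is bounded by $2Bb^{-r/2}$ and has sum zero on every block of rank $r+1$. For an interval $I$ it follows that
\[
|\zeta(I)|\le2B\sum_{r\ge0}b^{-r/2}\min(|I|,2b^{r+1})\le A|I|^{1/2},
\]
with $A$ depending only on $b$ and $B$.

Given the partitions, the moments of $\zeta$ up to order $N$ do not change if $\nu'$ is replaced by $\gamma_b$. After that replacement $\zeta$ is centered Gaussian, with covariance
\[
\sum_{r\ge0}\big(b^{-r}1\{k\sim_rl\}-b^{-r-1}1\{k\sim_{r+1}l\}\big)=1\{k=l\}.
\]
Here $k\sim_rl$ means that $k$ and $l$ lie in the same block of rank $r$. Thus $\zeta$ is $N$-Gaussian, even conditionally on the partitions, and it is a driver.

We claim that for $b^r\le n\le b^{r+1}$,
\[
d_n(\zeta,Y^{[n/b^r]})\le2\theta+4(b^r/n)^{1/2}+6(n/b^{r+1})^{1/2}. \tag{2.2}
\]
Except with probability at most $n/b^{r+1}$, the set $\{1,\dots,n\}$ lies in one block $Q=z+\{1,\dots,b^{r+1}\}$ of rank $r+1$. Condition on partitions for which this happens, and let $Q_1,\dots,Q_b$ be the rank-$r$ sub-blocks of $Q$. Couple $\zeta$ with $Y$ so that, with probability at least $1-\theta$, we have $\xi^Q_i=Y(i)-Y(i-1)$ for all $i$. With $s=-z/b^r\ge0$, the process
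\[
Y^*(t)=(b^r/n)^{1/2}\big(Y(s+nt/b^r)-Y(s)\big)
\]
has the law of $Y^{[n/b^r]}$.

Fix $t\in[0,1]$. Put $i_0=\lfloor s\rfloor$, $i_1=\lfloor s+nt/b^r\rfloor$ and $J=\bigcup_{i_0<i\le i_1}Q_i$, so that $|J|\le2n$. Rounding the two endpoints gives
\[
\|S(\zeta,\lfloor nt\rfloor)-\zeta(J)\|_2\le2b^{r/2},\qquad
\|n^{1/2}Y^*(t)-b^{r/2}(Y(i_1)-Y(i_0))\|_2\le2b^{r/2}.
\]
The terms $\zeta^{r'}$ with $r'<r$ have sum zero on each $Q_i$, and those with $r'>r$ are constant on $Q$. Hence
\[
\zeta(J)-b^{r/2}\sum_{i_0<i\le i_1}\xi_i^Q=|J|\big(b^{-r-1}\zeta(Q)-b^{-r/2}\bar\xi^Q\big).
\]
The right side has $L^2$ norm at most $4nb^{-(r+1)/2}$. Step 2.2(a)(c) now gives (2.2).

For (i), apply this construction to $Y^{[1/m]}$ with $b=m^2$. For every $n=mb^r$, (2.2) gives $d_n(\zeta,Y)\le2\theta+10m^{-1/2}$. Take $\theta$ small and $m$ large.

For (ii), take $b=2^m$. Let $u$ be uniform on $\{0,\dots,m-1\}$ and independent of $\zeta$. Put
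\[
\zeta'_k=2^{-u/2}\zeta\big(\{(k-1)2^u+1,\dots,k2^u\}\big).
\]
Then $\zeta'$ is a driver. Given $u$, the variables $\zeta'^{[n]}(t)$ and $\zeta^{[n2^u]}(t)$ differ by at most $n^{-1/2}$ in $L^2$. Write $n2^u=2^xb^r$ with $0\le x<m$. As $u$ varies, $\lfloor x\rfloor$ takes each of the values $0,\dots,m-1$ once. Since $Y^{[s]}$ has the law of $Y$ and $\sum_{i\ge0}2^{-i/2}<4$, averaging (2.2) over $u$ gives
\[
d_n(\zeta',Y)\le2\theta+40/m+n^{-1/2}\qquad(n\ge1).
\]
This proves (ii). \hfill$\square$

\medskip
The next lemma provides the bias.

\hd{Lemma 2.6.} \textsl{Let $\pi$ be a probability measure on a standard Borel space $\mathcal E$. Let $\tau\in L^2(\pi)$ have mean $0$ and variance $1$. Let $\ell$, the ``label,'' be a measurable function on $\mathcal E$ with finitely many values, and suppose $\sigma:=\|E(\tau\mid\ell)\|_2>0$. Let $A>0$ and $\rho,\eps\in(0,1)$. Then there are an integer $M$ and laws $\Gamma_y$ on $\mathcal E^M$, for $|y|\le A$, with the following properties.}

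(a) \textsl{If $\psi$ is bounded, measurable, and depends on at most $r\le N$ coordinates, there is a polynomial $P_\psi$ of degree at most $r$ such that $\int\psi\,d\Gamma_y=P_\psi(y)$ for $|y|\le A$, and $EP_\psi(Z)=\int\psi\,d\pi^M$.}

(b) \textsl{$\int M^{-1/2}\sum_i\tau(u_i)\,\Gamma_y(du)=\rho^2\sigma y$.}

(c) \textsl{Under $\Gamma_y$, the conditional law of each coordinate given the preceding ones has the form $(1-\eps)\pi+\eps\pi'$. Here $\pi'$ is a probability measure that depends, measurably, only on $y$ and the labels of the preceding coordinates.}

\hd{Proof.} Discard labels of probability zero. Let $\phi_1,\dots,\phi_q$ be an orthonormal basis of the mean-zero functions of $\ell$, with $\phi_1=E(\tau\mid\ell)/\sigma$. For independent $U_1,\dots,U_M$ with law $\pi$, put
\[
V_M=M^{-1/2}\sum_{i=1}^M(\phi_1(U_i),\dots,\phi_q(U_i)).
\]
Then $V_M\Rightarrow\gamma_q$ as $M\to\infty$, and all moments converge. For $y\in\R$ and $v\in\R^q$ define
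\[
G(y,v)=1-\rho+\frac{\rho}{(1-\rho^2)^{1/2}}\exp\Big(\frac{y^2}2-\frac{(\rho v_1-y)^2}{2(1-\rho^2)}\Big).
\]
The measure $G(y,v)\gamma_q(dv)$ is a mixture. With weight $1-\rho$ it is $\gamma_q$. With weight $\rho$ it is $\gamma_q$ with the first factor replaced by $N(\rho y,1-\rho^2)$. For a polynomial $p$ on $\R^q$, set
\[
\Lambda_M(y,p)=\int G(y,v)p(v)\,\gamma_q(dv)+Ep(V_M)-\int p\,d\gamma_q .
\]
This is a polynomial in $y$ of degree at most $\deg p$, and
\[
E\Lambda_M(Z,p)=Ep(V_M),\qquad\Lambda_M(y,1)=1,\qquad\Lambda_M(y,v_1)=\rho^2y. \tag{2.3}
\]

On $[-A,A]\times\R^q$, the function $G$ and its gradient are bounded. Hence, for each $p$,
\[
\Lambda_M(y,p)-E[G(y,V_M)p(V_M)]\to0\quad\text{uniformly for }|y|\le A.
\]
The matrices $\big(E[e^{-|V_M|^2}V_M^{\alpha+\alpha'}]\big)$, indexed by multi-indices with $|\alpha|,|\alpha'|\le N$, converge to a positive definite matrix. So for large $M$ we can solve for coefficients $c_\alpha(y,M)$ such that
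\[
g_M(y,v)=G(y,v)+e^{-|v|^2}\sum_{|\alpha|\le N}c_\alpha(y,M)v^\alpha
\]
satisfies
\[
E[g_M(y,V_M)p(V_M)]=\Lambda_M(y,p)\qquad(\deg p\le N). \tag{2.4}
\]
These coefficients are continuous in $y$ and tend to $0$ uniformly for $|y|\le A$. Thus for large $M$, the function $g_M(y,\cdot)$ is at least $(1-\rho)/2$, and it is bounded and Lipschitz with constants independent of $y$ and $M$. Let $\Gamma_y$ have density $g_M(y,V_M)$ with respect to $\pi^M$. It is a probability measure by (2.3) and (2.4).

The numbers $n_a$ of coordinates having label $a$ are affine functions of $V_M$. Given these numbers, the probability that $r$ specified coordinates have specified labels, with $m_a$ of them equal to $a$, is
\[
\frac{\prod_an_a(n_a-1)\cdots(n_a-m_a+1)}{M(M-1)\cdots(M-r+1)}.
\]
So for $\psi$ as in (a), we have $E(\psi\mid V_M)=p(V_M)$ with $\deg p\le r$. By (2.3) and (2.4), $P_\psi=\Lambda_M(\cdot,p)$ satisfies (a).

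The conditional expectation of $M^{-1/2}\sum_i\tau(U_i)$ given all labels is $\sigma$ times the first coordinate of $V_M$. Hence (b) also follows from (2.3) and (2.4).

Finally, let $h_i=E(g_M(y,V_M)\mid U_1,\dots,U_i)$, a function of $y$ and the first $i$ labels. The conditional law in (c) has density $h_i/h_{i-1}$ with respect to $\pi$. Changing one label moves $V_M$ by $O(M^{-1/2})$, so $|h_i-h_{i-1}|=O(M^{-1/2})$ uniformly. Since $h_{i-1}\ge(1-\rho)/2$, the density is at least $1-\eps$ when $M$ is large. This proves (c). \hfill$\square$

\section*{3. Part 2 of proof of Theorem 1.1}

\hd{Step 3.1.} Let $\eta_{k,j}$ ($k\in\Z$, $j\ge0$) be independent and uniform on $[0,1]$. Put $\eta_k=(\eta_{k,j})_{j\ge0}$ and $\eta=(\eta_k)$. Let $\zeta^{(1)},\zeta^{(2)},\dots$ be drivers, independent of each other and of $\eta$, and put $\zeta^{(0)}=0$. Let $\eps_j=2^{-j-2}$.

We construct sequences $X^{(j)}$ and $\hat X^{(j)}$ of the form
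\[
X^{(j)}_k=f_j\big((\eta_{k-l,i})_{l\ge0,\,i\le j},\,(\zeta^{(j)}_{k+l})_{l\in\Z}\big),\qquad
\hat X^{(j)}_k=\hat f_j\big((\eta_{k-l,i})_{l\ge0,\,i\le j}\big), \tag{3.1}
\]
with $f_j$ and $\hat f_j$ Borel. Such sequences are strictly stationary. Stage $j$ uses a positive integer $m_j$, which may be chosen freely once stage $j-1$ is complete. The drivers and the $m_j$ will be specified in Step 3.9, and differently in Step 4.2.

Let $\eta^*$ be obtained from $\eta$ by replacing $\eta_0$ with an independent copy. A star marks a quantity computed from $\eta^*$ with the same drivers. Put $D_j=\{k:X^{(j)}_k\ne X_k^{(j)*}\}$. We maintain four conditions.

(H1) $X^{(j)}$ satisfies (A) and (B).

(H2) $P(X^{(j)}_0\ne\hat X^{(j)}_0)\le\eps_j$.

(H3) If all $\eta_l$ with $l\le-w$ are replaced by independent copies, the probability that $\hat X_0^{(j)}$ changes tends to $0$ as $w\to\infty$.

(H4) $D_j$ is a.s.\ finite.

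To start, let $X^{(0)}_k=\hat X^{(0)}_k$ be the quantile function of $F$ evaluated at $\eta_{k,0}$. In Steps 3.2--3.4 we assume that stage $j-1$ is complete. We write $\eps=\eps_j$ and $\zeta=\zeta^{(j)}$, and we let $A$ be the constant of this driver.

\hd{Step 3.2.} (Parameters.) Choose $w_0\ge1$ so that the probability in (H3) for stage $j-1$ is at most $\eps$ for all $w\ge w_0$. By (H4), the sum $R=\sum_k|X_k^{(j-1)}-X_k^{(j-1)*}|$ is a.s.\ finite. Choose an integer $L_1$ with
\[
L_1\ge\max(w_0,m_j)/\eps,\qquad E\min\big(1,\,R/(\eps L_1^{1/2})\big)\le\eps. \tag{3.2}
\]
Let $K=1/\eps$. For $i=1,\dots,K$ in turn, make the following choices.

On $\R^{L_i}\times[0,1]$, let $\pi_i$ be the product of the law of $(X^{(j-1)}_1,\dots,X^{(j-1)}_{L_i})$ and Lebesgue measure. Put $\tau(x,u)=L_i^{-1/2}\sum_kx_k$. Let the label $\ell(x,u)$ be $\lfloor\tau/\eps+u\rfloor$, clipped to a finite interval so large that $\|\tau-\eps\ell\|_2\le2\eps$. Then $1-4\eps^2\le\sigma\le1$.

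Apply Lemma 2.6 with $\rho=1-\eps^2$ to obtain $M_i$ and laws $\Gamma^i_y$. The constant $\kappa_i=\rho^2\sigma$ in Lemma 2.6(b) satisfies
\[
1-6\eps^2\le\kappa_i\le1. \tag{3.3}
\]
Set $C_i=L_iM_i$ and $L_{i+1}=C_i/\eps^3$.

Finally, put $C=C_K$, $\lambda=\eps^3/C$ and $m_j'=C/\eps^2$.

\hd{Step 3.3.} (Cells and units.) Split each $\eta_{k,j}$ into two independent parts. The first is a \emph{signal} $s_k\in\{0,1,\dots,K\}$, with $P(s_k=i)=\lambda/K$ for $i\ge1$. The second is a sequence of independent uniform \emph{auxiliary variables}. Let $\Sigma$ be the $\sigma$-field generated by the signals.

Call a site $t$ a \emph{mark of type $i$} if $s_{t-C}=i\ge1$. Suppose $t<t'$ are consecutive marks and $t$ has type $i$. Starting at $t$, place consecutive intervals of $C_i$ sites, as many as fit in $[t,t')$. These are \emph{cells} of type $i$. Divide each of them into $M_i$ consecutive \emph{units} of $L_i$ sites. A site in no cell is \emph{spare}.

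Because marks are announced $C$ steps ahead, the signals $s_l$ with $l\le k$ determine whether $k$ is spare and, if it is not, its cell and unit. A site $k$ can be spare only if there is a mark in $(k,k+C)$. Hence
\[
P(k\text{ is spare})\le\lambda C=\eps^3. \tag{3.4}
\]
The first sites of the units of length at least $L$ form a stationary random set with gaps at least $L$, and so do their last sites. Therefore
\[
P(k\text{ is the first site of a unit of length}\ge L)\le1/L, \tag{3.5}
\]
and the same bound holds for last sites.

\hd{Step 3.4.} (Values.) At a spare site $k$, let $X^{(j)}_k=\hat X^{(j)}_k$ be a variable with law $F$ generated from the auxiliary variables at $k$.

Let $I$ be a unit of type $i$ with first site $a$. From the auxiliary variables at $a$, generate the following independent objects, with sequences indexed relative to $a$:
\begin{itemize}
\item a copy of $(\eta_{l,h})_{l<a,\,h<j}$;
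\item a copy of $\zeta^{(j-1)}$;
\item two uniform variables $u_I$ and $u_I'$;
\item a coin that shows ``replace'' with probability $\eps$.
\end{itemize}
Compute a sequence $\tilde X$ by the rule $f_{j-1}$, using these two copies together with the original variables $(\eta_{l,h})_{l\ge a,\,h<j}$. Put $\hat X^{(j)}_k=\tilde X_k$ for $k\in I$. The \emph{provisional content} of $I$ is $\hat U_I=((\tilde X_k)_{k\in I},u_I)$.

Given $\Sigma$, the sequence $\tilde X$ has the law of $X^{(j-1)}$, so $\hat U_I$ has law $\pi_i$. By (3.1), $\hat U_I$ uses only variables at sites in $I$. Thus, given $\Sigma$, the provisional contents and the spare values are independent.

For a cell $c$, put $y_c=|c|^{-1/2}\zeta(c)\in[-A,A]$. Define the \emph{final contents} $U_I$ of its units from left to right. If the coin of $I$ does not show ``replace,'' let $U_I=\hat U_I$. Otherwise use $u_I'$ to draw $U_I$ from the measure $\pi'$ of Lemma 2.6(c), determined by $y_c$ and the labels of the preceding final contents in $c$. Let $(X^{(j)}_k)_{k\in I}$ be the $\R^{L_i}$-component of $U_I$.

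Both new sequences have the form (3.1). Given $\Sigma$ and $\zeta$, the final contents of the different cells and the spare values are independent, and a cell $c$ of type $i$ has law $\Gamma^i_{y_c}$.

\hd{Lemma 3.5.} \textsl{Stage $j$ satisfies (H1)--(H4). Moreover, (H1) holds conditionally on $\Sigma$.}

\hd{Proof.} Condition on $\Sigma$. Take $N$ distinct sites $k$ and bounded Borel functions $\psi_k$, and consider the expectation of $\prod_k\psi_k(X_k^{(j)})$. Suppose cell $c$ contains $r_c$ of the sites. By Lemma 2.6(a), given $\zeta$ it contributes a factor $P_c(y_c)$ with $\deg P_c\le r_c$. By the same lemma and (H1) for stage $j-1$, $EP_c(Z)$ is the product of $\int\psi_k\,dF$ over those $r_c$ sites. The $y_c$ are $N$-Gaussian and $\sum r_c\le N$, so
\[
E\prod_cP_c(y_c)=\prod_cEP_c(Z).
\]
Each chosen spare site contributes its own factor $\int\psi_k\,dF$. This proves (H1), conditionally and hence unconditionally.

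Condition (H2) holds because a unit is replaced with probability $\eps$.

Let $t$ be the last mark with $t\le0$. The variables $\eta_l$ with $t-C\le l\le0$ determine $t$ and $\hat X_0^{(j)}$. This gives (H3).

Changing $\eta_0$ can create, remove or alter a mark only at site $C$. The values between two consecutive marks depend only on those marks, on $\zeta$, and on variables at sites in that segment. So $D_j\subset[t,t')$, where $t'$ is the first mark after $C$. This gives (H4). \hfill$\square$

\hd{Lemma 3.6.} \textsl{For every $j\ge1$ and $w\ge0$,}
\[
P(\hat X_0^{(j)}\ne\hat X_0^{(j-1)})\le5\eps_j, \tag{3.6}
\]
\[
P(D_j\not\subset[-w,w])\le P(D_{j-1}\not\subset[-w,w])+3\eps_j. \tag{3.7}
\]

\hd{Proof.} By (3.2), (3.4) and (3.5), the probability that $0$ is spare or among the first $w_0$ sites of a unit is at most $2\eps$. Otherwise $0$ lies in a unit with first site $a\le-w_0$, and $\hat X^{(j)}_0=\tilde X_0$. Condition on $\Sigma$. By (H2), except with probability $\eps_{j-1}=2\eps$, the variable $\tilde X_0$ equals the value of $\hat f_{j-1}$ on the input with resampled past. By the choice of $w_0$, that value equals $\hat X_0^{(j-1)}$ except with probability $\eps$. This proves (3.6).

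For (3.7), exclude the event that $s_0\ne0$, or $s_0^*\ne0$, or $0$ is spare, or $0$ is the first site of a unit. Its probability is at most $2\lambda+\eps^3+1/L_1\le2\eps$. Off this event, $\eta$ and $\eta^*$ give the same cells and units, and the auxiliary variables at $0$ are not used. Only the provisional content of the unit $I$ containing $0$ can differ.

Given the signals, the pair $(\tilde X,\tilde X^*)$ belonging to $I$ has the law of $(X^{(j-1)},X^{(j-1)*})$ and is independent of $u_I$. For real $z,z'$ and uniform $u$,
\[
P(\lfloor z+u\rfloor\ne\lfloor z'+u\rfloor)=\min(1,|z-z'|).
\]
So by (3.2), the two provisional contents of $I$ have different labels with probability at most $\eps$. When the labels agree, the final contents of all other units agree. Then $D_j\subset\{k:\tilde X_k\ne\tilde X_k^*\}$, and the latter set has the law of $D_{j-1}$. \hfill$\square$

\hd{Lemma 3.7.} \textsl{For every process $Y$ and every $j\ge1$,}
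\[
d_n(X^{(j)},Y)\le15\eps_j+
\begin{cases}
d_n(X^{(j-1)},Y)&\text{if }n\le m_j,\\
d_n(\zeta^{(j)},Y)&\text{if }n\ge m'_j,\\
\max\{d_n(X^{(j-1)},Y),\,d_n(\zeta^{(j)},Y)\}&\text{for all }n.
\end{cases}
\]

\hd{Proof.} Fix $n$ and define two events in $\Sigma$. Let $G_1$ be the event that $\{1,\dots,n\}$ lies in one unit. Let $G_2$ be the event that every cell meeting $\{1,\dots,n\}$ has at most $\eps^2n$ sites and that at most $\eps^2n$ of the sites $1,\dots,n$ are spare.

Condition on $\Sigma$. On $G_1$, the vector $(X_1^{(j)},\dots,X^{(j)}_n)$ equals $(\tilde X_1,\dots,\tilde X_n)$ unless the unit is replaced. Its rescaled partial sum process is therefore within $d$-distance $2\eps$ of that of $X^{(j-1)}$.

Still conditioning on $\Sigma$, put $e_c=X^{(j)}(c)-\zeta(c)$ for each cell $c$. If $c$ has type $i$, Lemma 2.6(b) gives $E(X^{(j)}(c)\mid\Sigma,\zeta)=\kappa_i\zeta(c)$. Different cells are independent given $\Sigma$ and $\zeta$, and the $\zeta(c)$ are orthogonal. So the $e_c$ are orthogonal. By Lemma 3.5 and (3.3),
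\[
E(e_c^2\mid\Sigma)=(2-2\kappa_i)|c|\le12\eps^2|c|.
\]
On $G_2$, each set $\{1,\dots,k\}$ with $k\le n$ consists of whole cells and at most $3\eps^2n$ other sites. Hence, in conditional $L^2$ norm,
\[
\|S(X^{(j)},k)-S(\zeta,k)\|_2\le(12\eps^2n)^{1/2}+2(3\eps^2n)^{1/2}\le7\eps n^{1/2}.
\]
So on $G_2$ the rescaled partial sum process of $X^{(j)}$ is within $d$-distance $7\eps$ of that of $\zeta$. Recall that $\zeta$ is independent of $\Sigma$.

By Step 2.2(a), it remains to prove three estimates:
\[
P(G_1^c)\le2\eps\ \ (n\le m_j),\qquad P(G_2^c)\le\eps\ \ (n\ge m_j'),\qquad P(G_1^c\cap G_2^c)\le4\eps\ \ (n<m_j').
\]
By (3.5), the probability that some unit of length at least $n/\eps$ ends in $\{1,\dots,n-1\}$ is at most $\eps$. With (3.2) and (3.4), this gives the first estimate.

If $n\ge m_j'$, every cell has at most $\eps^2n$ sites. The second estimate then follows from (3.4) and Markov's inequality.

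Let $n<m_j'$. Except with probability at most $\lambda(n+C)\le2\eps$, there is no mark in $\{2,\dots,n+C\}$. In that case all of $1,\dots,n$ lie in cells of type $i$, where $i$ is the type of the last mark $t\le1$. This type is uniform on $\{1,\dots,K\}$. The intervals $(\eps L_i,\,C_i/\eps^2)$, $1\le i\le K$, are disjoint, so $n$ lies in the interval of the realized type with probability at most $1/K=\eps$. If $n\ge C_i/\eps^2$, then $G_2$ holds. If $n\le\eps L_i$, then $G_1$ holds unless a unit of length at least $n/\eps$ ends in $\{1,\dots,n-1\}$. The exceptional probabilities add up to at most $4\eps$. \hfill$\square$

\hd{Step 3.8.} (Properties (A)--(D).) By (H2), (3.6) and the Borel--Cantelli lemma, for each $k$ the variables $X^{(j)}_k$ and $\hat X_k^{(j)}$ are a.s.\ equal to a common value for all large $j$. Call this value $X_k$.

As the limit of the $\hat X^{(j)}_k$, it is a fixed Borel function of $(\eta_k,\eta_{k-1},\dots)$. Each $\eta_k$ can be coded by one real number, so $X$ is strictly stationary and causal. As the limit of the $X^{(j)}$, it satisfies (A) and (B).

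If $X_k\ne X_k^*$ for some $|k|>w$, then $D_i\not\subset[-w,w]$ for all large $i$. By Fatou's lemma and (3.7), for every $j$,
\[
P(X_k\ne X^*_k\text{ for some }|k|>w)\le P(D_j\not\subset[-w,w])+3\eps_j.
\]
Let $w\to\infty$, using (H4), and then let $j\to\infty$. It follows that resampling $\eta_0$ a.s.\ changes only finitely many terms of $X$. By stationarity and induction, the same is true when any finite set of the $\eta_k$ is resampled.

Let $B$ be a double tail event. For each $n$, write $B=\{X\in B_n\}$, where the Borel set $B_n$ depends only on the coordinates with $|k|\ge n$. Then $B=\{X\in\limsup B_n\}$, and membership in $\limsup B_n$ is unaffected by changing finitely many coordinates. So $1_B$ is a.s.\ unchanged when $(\eta_k)_{|k|\le w}$ is resampled. Hence $B$ is independent of $(\eta_k)_{|k|\le w}$ for every $w$, and therefore of itself. This proves (D).

\hd{Step 3.9.} (Property (E).) Let $Y\in\cS_N$. By Lemma 2.5(ii), choose $\zeta^{(j)}$ and $m_j$ so that $d_n(\zeta^{(j)},Y)\le\eps_j$ for all $n\ge m_j$. The first case of Lemma 3.7 for $n\le m_j$, and the third case for $n>m_j$, give
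\[
d_n(X^{(j)},Y)\le d_n(X^{(j-1)},Y)+16\eps_j\qquad\text{for all }n.
\]
The second case gives $d_n(X^{(j)},Y)\le16\eps_j$ for $n\ge m'_j$, since $m'_j\ge m_j$. By Step 2.2(b),
\[
d_n(X,Y)\le16\sum_{i\ge j}\eps_i=32\eps_j\qquad(n\ge m_j').
\]
Thus $X^{[n]}\Rightarrow Y$ on $[0,1]$. For each positive integer $T$ we have $X^{[n]}(t)=T^{1/2}X^{[nT]}(t/T)$, so self-similarity extends the convergence to $[0,T]$. This proves Theorem 1.1. \hfill$\square$

\section*{4. Proofs of Theorem 1.2 and Corollary 1.3}

\hd{Step 4.1.} (Proof of Theorem 1.2(I).) Let $s_m\ge m$ be random variables, possibly constant, that are independent of $X$. By (2.1), tightness and a diagonal argument, some subsequence of $X^{[s_m]}$ converges at rational times. By Fatou's lemma the limit extends $L^2$-continuously to all times, and by (2.1) the convergence extends too. We show that every such limit $Y$ is in $\cA_N$.

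Fix $t_0\ge0$. For each $t$, the increment $X^{[s]}(t_0+t)-X^{[s]}(t_0)$ differs by at most one normalized summand from
\[
s^{-1/2}\sum_{k=1}^{\lfloor st\rfloor}X_{\lfloor st_0\rfloor+k}.
\]
As a process in $t$, the latter has the law of $X^{[s]}$. So $Y$ has stationary increments.

Given $\theta>0$, choose a bounded function $h$ such that $X'_k=h(X_k)$ has mean $0$ and variance $1$, and $\|X_0-X'_0\|_2\le\theta$. Pairwise independence gives $\|X^{[s]}(t)-X'^{[s]}(t)\|_2\le\theta t^{1/2}$.

Let $p$ be as in (1.1), and evaluate all processes at the times appearing there. By (B), $Ep(X'^{[s]})$ is the same as for a bounded i.i.d.\ sequence, so it tends to $Ep(W)$ as $s\to\infty$. If $g$ is bounded and Lipschitz and $0\le g\le p$, it follows that $Eg(Y)\le Ep(W)+c\theta$, with $c$ independent of $\theta$. Let $\theta\to0$, and then let $g$ increase to $p$. This proves (1.1).

Constant $s_m$ give the first assertion of (I). The second follows from the identity
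\[
X^{[s]}(ct)=c^{1/2}X^{[cs]}(t). \tag{4.1}
\]
For the third, take $s_m=m^{1+U}$ with $U$ uniform on $[0,1]$. For each $c>0$, the total variation distance between the laws of $s_m$ and $cs_m$ tends to $0$. By (4.1), any subsequential limit $Y$ is in $\cS_N$. If $S_n/n^{1/2}\Rightarrow\mu$, then $Y(1)$ has law $\mu$. \hfill$\square$

\hd{Step 4.2.} (Proof of Theorem 1.2(II).) By restriction to rational times, regard $\cA_N$ as a set of laws on a countable product of lines. With the weak topology it is a separable metrizable space. Choose a dense sequence $Y_1,Y_2,\dots$. List the processes $Y_i^{[T]}$, for positive integers $i$ and $T$, as $V_1,V_2,\dots$, with each occurring infinitely often.

By Lemma 2.5(i), choose $\zeta^{(j)}$ so that $d_n(\zeta^{(j)},V_j)\le\eps_j$ for infinitely many $n$. Carry out Steps 3.1--3.8 with $m_1=1$. After stage $j$, choose such an $n=n_j$ with $n_j\ge m_j'$, and put $m_{j+1}=n_j$. The $n_j$ increase strictly.

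Apply the second case of Lemma 3.7 at stage $j$, and the first case at all later stages. This gives
\[
d_{n_j}(X,V_j)\le16\eps_j+15\sum_{i>j}\eps_i=31\eps_j.
\]
So for each $i$ and $T$ there is a subsequence of $j$ along which $X^{[n_j]}\Rightarrow Y_i^{[T]}$ on $[0,1]$. By (4.1) and Step 2.1, along it $X^{[\lfloor n_j/T\rfloor]}\Rightarrow Y_i$ on $[0,T]$. A diagonal argument shows that every $Y_i$ is a subsequential limit. The set of subsequential limits is closed, so it contains $\cA_N$. \hfill$\square$

\hd{Step 4.3.} (Examples in $\cS_N$.) Let $u$ be uniform on $[0,1)$, and let $\beta_l$, $l\in\Z$, be independent fair bits, independent of $u$. Put $x_r=2^u\sum_{l<r}\beta_l2^l$. Let $\mathcal D$ be the family of intervals
\[
\big[i2^{r+u}-x_r,\ (i+1)2^{r+u}-x_r\big),\qquad i,r\in\Z.
\]
Given $u$, each of these nested grids is uniformly shifted and determines all finer ones. A dilation rotates $u$ modulo $1$. Hence the law of $\mathcal D$ is invariant under translations and dilations.

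The Haar functions $h_Q=|Q|^{-1/2}(1_{\text{left half of }Q}-1_{\text{right half of }Q})$, $Q\in\mathcal D$, form an orthonormal basis of $L^2(\R)$. Put $a_Q(t)=\int_0^th_Q$. Parseval's identity gives $\sum_Qa_Q(s)a_Q(t)=\min(s,t)$. For each length $|Q|$, at most two of the $a_Q(t)$ are nonzero, and each is at most $\min(|Q|^{1/2}/2,\,t|Q|^{-1/2})$ in absolute value. Summing separately over $|Q|\le2t$ and $|Q|>2t$ gives
\[
\sum_Q|a_Q(t)|\le10\,t^{1/2}. \tag{4.2}
\]

Let $\nu$ be an $N$-Gaussian law on $\R$. Given $\mathcal D$, let the $\xi_Q$ be independent with law $\nu$, and define
\[
Y_\nu(t)=\sum_Q\xi_Qa_Q(t).
\]
By (4.2) the series converges in $L^N$. Its mixed moments up to order $N$ are those of $Y_{\gamma_1}$, which is a Brownian motion. The invariance of $\mathcal D$ gives stationary increments and self-similarity. Thus $Y_\nu\in\cS_N$, and $Y_\nu(1)$ has mean $0$ and variance $1$. By Theorem 1.1, it remains to choose $\nu$.

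\hd{Step 4.4.} (Proof of Corollary 1.3.) For (i), let $\nu$ be the Gauss quadrature measure for $\gamma_1$ with $m=\lfloor N/2\rfloor+1$ nodes. It has the Gaussian moments up to order $2m-1\ge N$. Its nodes are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $1,2^{1/2},\dots,(m-1)^{1/2}$. They are therefore bounded by $2(m-1)^{1/2}\le(2N)^{1/2}$. By (4.2), $|Y_\nu(1)|\le15N^{1/2}$.

For (ii), enumerate the nonzero $a_Q(1)$ as $a_1,a_2,\dots$, so that $\sum a_i^2=1$. With $Z$ independent of $\mathcal D$, define
\[
\Psi(x)=E\sum_i\Big(\big|a_ix+(1-a_i^2)^{1/2}Z\big|-\big|(1-a_i^2)^{1/2}Z\big|\Big).
\]
This function is continuous and even, and $0<\Psi(x)\le10|x|$ for $x\ne0$. So it is not a polynomial. Let $q$ be its orthogonal projection onto the polynomials of degree at most $N$ in $L^2(e^{-x^2}\gamma_1(dx))$, and put $h(x)=e^{-x^2}(\Psi(x)-q(x))$. Then $h$ is bounded, $\int hp\,d\gamma_1=0$ whenever $\deg p\le N$, and $\int h\Psi\,d\gamma_1>0$.

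For small $\theta>0$, the measure $\nu_\theta=(1+\theta h)\gamma_1$ is an $N$-Gaussian law. Take independent variables $\xi_l$ with law $\nu_\theta$ and $Z_l$ with law $\gamma_1$, and put
\[
R_{i,\theta}=\sum_{l<i}a_l\xi_l+\sum_{l>i}a_lZ_l.
\]
Replacing the $Z_l$ by the $\xi_l$ one at a time gives
\[
\frac{E|Y_{\nu_\theta}(1)|-E|Z|}{\theta}
=E\sum_i\int\big(|a_ix+R_{i,\theta}|-|R_{i,\theta}|\big)h(x)\,\gamma_1(dx).
\]
The $i$th integrand is bounded by $|a_i||x||h(x)|$. Given $\mathcal D$, we have $R_{i,\theta}\Rightarrow N(0,1-a_i^2)$ as $\theta\to0$. By (4.2) and dominated convergence, the right side tends to $\int h\Psi\,d\gamma_1>0$. Hence $E|Y_{\nu_\theta}(1)|>E|Z|$ for small $\theta$, which proves (ii).

In both cases the limit law has mean $0$ and variance $1$ and differs from $N(0,1)$, so it is not normal. \hfill$\square$

\begin{thebibliography}{13}
\bibitem{1} B. Avanzi, G. Boglioni Beaulieu, P. Lafaye de Micheaux, F. Ouimet and B. Wong, A counterexample to the central limit theorem for pairwise independent random variables having a common arbitrary margin, arXiv:2003.01350.

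\bibitem{2} E. Bayraktar, P. Das and D. Kim, H\"older regularity and roughness: construction and examples, arXiv:2304.13794.

\bibitem{3} I. Benjamini, O. Gurel-Gurevich and R. Peled, On $K$-wise independent distributions and Boolean functions, arXiv:1201.3261.

\bibitem{4} P. Billingsley, \emph{Convergence of Probability Measures}, second ed., Wiley, New York, 1999.

\bibitem{5} G. Boglioni Beaulieu, P. Lafaye de Micheaux and F. Ouimet, Counterexamples to the classical central limit theorem for triplewise independent random variables having a common arbitrary margin, arXiv:2104.02292.

\bibitem{6} R.C. Bradley, A strictly stationary, ``causal,'' 5-tuplewise independent counterexample to the central limit theorem, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 7 (2010); arXiv:0911.2905.

\bibitem{7} R.C. Bradley and A.R. Pruss, A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem, \emph{Stochastic Process. Appl.} 119 (2009); arXiv:0810.1707.

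\bibitem{8} H. Dehling, M. Denker and W. Philipp, Central limit theorems for mixing sequences of random variables under minimal conditions, \emph{Ann. Probab.} 14 (1986), 1359--1370.

\bibitem{9} S. Janson, Some pairwise independent sequences for which the central limit theorem fails, \emph{Stochastics} 23 (1988), 439--448.

\bibitem{10} G.L. O'Brien and W. Vervaat, Marginal distributions of self-similar processes with stationary increments, \emph{Z. Wahrsch. verw. Gebiete} 64 (1983), 129--138.

\bibitem{11} A.R. Pruss, A bounded $N$-tuplewise independent and identically distributed counterexample to the CLT, \emph{Probab. Th. Rel. Fields} 111 (1998), 323--332.

\bibitem{12} M. Rai\v c, A completion of counterexamples to the classical central limit theorem for pair- and triplewise independent and identically distributed random variables, arXiv:2504.04620.

\bibitem{13} L.M.N. Weakley, A strictly stationary, $M$-tuplewise independent counterexample to the Central Limit Theorem, arXiv:1210.4598.
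\end{thebibliography}

\end{document}
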